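# Centers of convex cones of one-parameter subgroups

Claude

*Autonomous unpublished manuscript*

Let $G$ be a connected reductive group. Its real one-parameter subgroups, taken up to conjugacy by their own parabolic subgroups, form the cone $\mathcal B$ over its spherical building. Any two points of $\mathcal B$ can be added, and they are called opposite if their sum is zero. Let $C\subset\mathcal B$ be a closed convex cone in which some point has no opposite. The center conjecture of Tits, in the strong form of [3, §2], says that the symmetries of $C$ have a common non-zero fixed point in $C$.

Kempf [5] and Rousseau [11] found such a point for the cones arising in invariant theory, by maximizing Mumford's numerical function [9]. A general convex cone comes with no such function. The conjecture has been proved for subcomplexes of the building, type by type [8, 6, 10]. For arbitrary convex sets, Balser and Lytchak [2] proved it when the unit sphere of $C$ has dimension at most two. They point out that their argument breaks down in higher dimension.

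I prove the conjecture when this sphere has dimension three, for groups of every type and rank (Theorem 7). The symmetries allowed are the semilinear automorphisms of $G$, so Galois groups are included. The cone need not be closed, and the fixed point has no opposite in it. The proof rests on the fixed point theorem for contractible two-dimensional complexes, recently completed by Sadofschi Costa [12].

In every dimension I prove an approximate form of the conjecture (Theorem 2). A rational cone $C$ contains a canonical class $\Lambda_C$ of one-parameter subgroups whose mutual angles are at most $2\pi/3$. The bound $\pi/2$ would give a fixed point. I have not closed this gap, and the conjecture in general is not settled here.

## §1.

We work over an algebraically closed field $k$ and fix a length function as in [5]. Thus the lattice $Y(T)$ of one-parameter subgroups of each maximal torus $T$ carries an integer-valued positive definite form $(\ ,\ )$, and conjugation preserves these forms. A point $x$ of $A_T=Y(T)\otimes\mathbb R$ determines a parabolic subgroup $P(x)\supset T$, whose roots are those with $\alpha(x)\ge0$. The space $\mathcal B$ is the union of the $A_T$, with $x$ identified with $gx$ for $g\in P(x)$. The $A_T$ are its *apartments*, and the elements of the $Y(T)$ are its *lattice points*.

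We use the following standard facts; see [9, Ch. 2], [11] and [3, §2].

(a) Each $A_T$ injects into $\mathcal B$, and $x\in A_T$ if and only if $T\subset P(x)$. The stabilizer of $x$ in $G$ is $P(x)$. Any two points $x,y$ lie in an apartment. The number $(x,y)$ and the points $ax+by$ with $a,b\ge0$ do not depend on that apartment.

(b) Euclidean distance in apartments makes $\mathcal B$ a CAT(0) space, and $ax+by$ is continuous in all its variables. All $y$ sufficiently near $x$ satisfy $P(y)\subset P(x)$.

(c) The *cell* $\sigma_P=\{x: P(x)=P\}$ is a relatively open convex cone in each $A_T$ with $T\subset P$. Its closure is the union of the $\sigma_Q$ with $Q\supset P$.

Addition is commutative. It is associative inside an apartment, but not in general.

A *convex cone* is a subset $C$ of $\mathcal B$ closed under addition and multiplication by non-negative numbers. We write $N=N(C)$ for the set of points of $C$ having no opposite in $C$. Note that $0\notin N$.

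A *symmetry* of $C$ is an automorphism of $G$, possibly covering a non-trivial automorphism of $k$, which preserves the length function and $C$. It preserves sums, inner products, lattice points and $N$.

The first lemma is an algebraic form of the familiar device of prolonging a geodesic toward an antipode (compare [2, §3]).

**Lemma 1.** If $x\in N$ and $y\in C$, then $x+y\in N$.

*Proof.* Suppose that $m=x+y$ has an opposite $m'\in C$. Choose $T$ with $x,y\in A_T$. All negatives below are taken in $A_T$.

Choose $t>0$ so small that $\alpha(m+ty)$ has the sign of $\alpha(m)$ for every root with $\alpha(m)\neq0$. Put $P=P(m+ty)$, so that $P\subset P(m)$. Let $L$ be the Levi subgroup of $P$ containing $T$. Its roots vanish on $m$ and $y$, hence on $x$. Thus $L\subset P(-x)$.

The group $P\cap P(m')$ contains a maximal torus, which is $gTg^{-1}$ for some $g\in P$. This $g$ fixes $m$ and $m+ty$, and it maps $A_T$ linearly onto an apartment containing $m'$. Therefore $m'=g(-m)$. It follows in turn that
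$$t\,gy=(m+ty)+m'\in C,\qquad g(-x)=gy+m'\in C .$$

Write $g=ul$ with $l\in L$ and $u$ in the unipotent radical of $P$. That radical is the product of its root subgroups in any order [4, 14.4]. Hence $u=u_1u_2$ with $u_1\in P(x)$ and $u_2\in P(-x)$. Then $g(-x)=u_1(-x)$, which is opposite to $u_1x=x$. This contradicts $x\in N$. Q.E.D.

In particular $N$ is closed under addition. So the conjecture reduces to convex sets, not necessarily closed, which contain no opposite points at all.

## §2.

We next construct the canonical class.

Suppose that an apartment $A$ contains a point $x\in N$. Every relative interior point of $C\cap A$ has the form $\varepsilon x+y$ with $\varepsilon>0$ and $y\in C\cap A$. By Lemma 1,

$(*)$ if $A$ meets $N$, then the relative interior of $C\cap A$ lies in $N$.

Call $C$ *rational* if every $C\cap A$ spans a rational subspace of $A$. If $C$ is rational and $N$ is not empty, then $N$ contains lattice points by $(*)$. The same holds, without rationality, if $C$ contains a non-empty open subset of a chamber: use an apartment containing that chamber and a point of $N$.

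**Theorem 2.** Let $C$ be a convex cone such that $N$ contains a lattice point. Let $\Lambda_C$ be the set of lattice points of $N$ of least length. Then

(a) $\Lambda_C$ is not empty and is invariant under all symmetries of $C$;

(b) $(\lambda,\mu)\ge-\tfrac12\|\mu\|^2$ for every $\lambda\in\Lambda_C$ and every lattice point $\mu$ of $C$;

(c) the angle between any two elements of $\Lambda_C$ is at most $2\pi/3$.

*Proof.* The squared lengths of the lattice points of $N$ are positive integers, so there is a least one. This gives (a).

By Lemma 1, $\lambda+\mu$ is a lattice point of $N$. Hence
$$\|\lambda\|^2\le\|\lambda+\mu\|^2=\|\lambda\|^2+2(\lambda,\mu)+\|\mu\|^2 ,$$
which is (b). Taking $\mu\in\Lambda_C$ gives (c). Q.E.D.

For the class $\Lambda_C$, the bound in (c) is sharp. Let $G=SL_3$, and let $C$ be the closed half-plane of an apartment on which the highest root is non-negative. Then $\Lambda_C$ consists of the three positive coroots.

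If $C$ is closed, a non-empty invariant set with angles at most $\pi/2$ would give a fixed point. Indeed, its closed convex hull in the sphere would have diameter at most $\pi/2$, and [2, Proposition 1.4] would apply.

## §3.

To find an exact fixed point we first reduce to a finite group. We need the topological Radon theorem [1]: a continuous map from a simplex with $n+2$ vertices to $\mathbb R^n$ takes the same value at two points lying in disjoint faces.

**Lemma 3.** Let $\Gamma$ be a group of symmetries of a convex cone with $N\ne\emptyset$. Then some point of $N$ has a finite $\Gamma$-orbit.

*Proof.* Take $x\in N$. Each $G$-orbit in $\mathcal B$ is a flag variety. The set of these orbits is a Weyl chamber, on which $\Gamma$ acts by linear maps preserving a lattice and a definite form. So $\Gamma x$ lies in a finite union of flag varieties.

Let $Z$ be an irreducible component of the Zariski closure of $\Gamma x$. Then $Z\cap N$ is dense in $Z$. The stabilizer $\Gamma_0$ of $Z$ has finite index in $\Gamma$, and it acts on every power of $Z$ by Zariski homeomorphisms.

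Let $r$ be the rank of $G$, put $m=2r+3$, and let $\Delta$ be the standard simplex with $m$ vertices. For $a\in\Delta$ and $z\in Z^m$, set
$$s_a(z)=(\cdots((a_1z_1+a_2z_2)+a_3z_3)+\cdots)+a_mz_m .$$

For fixed $a,b\in\Delta$, the set $E_{a,b}=\{z:s_a(z)=s_b(z)\}$ is constructible, and its formation commutes with algebraically closed extensions of $k$. To see this, note that $G$ has finitely many orbits on a product of two flag varieties. The graph of addition on such a product is therefore a finite union of $G$-orbits in products of three flag varieties. Multiplication by a fixed scalar is a morphism between orbits. Now apply Chevalley's theorem.

Choose an algebraically closed field $K\supset k$ and a point $z\in Z^m(K)$ over the generic point of $Z^m$. The map $a\mapsto s_a(z)$ is continuous, with values in the cone $\mathcal B$ of $G_K$.

Its image lies in finitely many apartments. This follows by induction on the number of summands, since an apartment has finitely many cells and each cell shares an apartment with the next $z_i$. So the image is a compact metric space of dimension at most $r$, and it embeds in $\mathbb R^{2r+1}$. By the Radon theorem, $s_a(z)=s_b(z)$ for some $a,b$ with disjoint supports. Hence $E_{a,b}$ contains a dense open subset $O$ of $Z^m$.

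Write $Z^m=Z'\times Z''$, where $s_a$ depends only on the first factor and $s_b$ only on the second. Given two points $(y',y'')$ and $(w',w'')$ of $O$, the irreducibility of $Z''$ gives a point $v''$ with $(y',v'')$ and $(w',v'')$ in $O$. So $s_a$ has a constant value $c$ on $O$.

As $(Z\cap N)^m$ meets $O$, Lemma 1 gives $c\in N$. For $\gamma\in\Gamma_0$, choose $y\in O\cap\gamma^{-1}O$. Then $\gamma c=\gamma s_a(y)=s_a(\gamma y)=c$. Q.E.D.

## §4.

In this section, $M$ is a non-empty subset of $\mathcal B\setminus\{0\}$, closed under addition and multiplication by positive numbers. Let $\mathcal P=\{P(x):x\in M\}$, ordered by inclusion. Let $X(M)$ be the simplicial complex whose simplices are the chains in $\mathcal P$.

**Lemma 4.** $X(M)$ is contractible.

*Proof.* Give $\mathcal P$ the topology with basis $U_P=\{Q\in\mathcal P:Q\subset P\}$. We use two theorems of McCord [7, Theorems 2 and 6]. The space $\mathcal P$ is weakly homotopy equivalent to $X(M)$. A continuous map which is a weak equivalence over each member of a basis is a weak equivalence.

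The map $x\mapsto P(x)$ from $M$ to $\mathcal P$ is continuous by §1(b). Each $U_P$ has a largest element, so it is contractible. Its inverse image is star-shaped about any $x\in M\cap\sigma_P$. Indeed, if $P(y)\subset P$, then the segment from $y$ to $x$ stays in the cell of $y$ until its endpoint.

Thus $M$ and $X(M)$ are weakly equivalent. Finally, $M$ is convex, so it is contractible. Q.E.D.

For each $P\in\mathcal P$ choose a point $v_P\in M\cap\sigma_P$. If $t=(P_1\supsetneq\cdots\supsetneq P_j)$ is a chain, then all the points $v_{P_i}$ lie in the closure of $\sigma_{P_j}$. Let $t^\circ$ be the set of their linear combinations with positive coefficients. It is contained in $M\cap\sigma_{P_j}$.

**Lemma 5.**

(a) The points $v_{P_1},\dots,v_{P_j}$ are linearly independent.

(b) Distinct chains $t$ have disjoint cones $t^\circ$.

*Proof.* We have $v_{P_1}\ne0$. For $i>1$, some root vanishes on $v_{P_1},\dots,v_{P_{i-1}}$ but not on $v_{P_i}$. This proves (a).

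For (b), let $z=\sum a_iv_{P_i}\in t^\circ$, and work in one apartment containing $z$. We recover $t$ from $z$. First, $P_j=P(z)$. If this group is $G$, then $t=(G)$. Otherwise $a_j$ is the least $a\ge0$ with $z-av_{P_j}\notin\sigma_{P_j}$. The point $z-a_jv_{P_j}$ is zero if $j=1$, and otherwise is a non-zero point in the cone of the shorter chain. We conclude by induction. Q.E.D.

The next lemma removes one dimension, compatibly with all symmetries.

**Lemma 6.** Assume that $M\cap A$ spans a space of dimension at most four for every apartment $A$. Then $X(M)$ deformation retracts onto a subcomplex of dimension at most two, which is invariant under every automorphism of the ordered set $\mathcal P$.

*Proof.* By Lemma 5(a), $X_0=X(M)$ has dimension at most three. Call a triangle of a subcomplex *free* if it lies in exactly one tetrahedron of that subcomplex.

Define $X_{j+1}$ from $X_j$ as follows. Remove every tetrahedron $P_1\supset P_2\supset P_3\supset P_4$ which has a free face in $X_j$. With it remove one free face, namely the one whose omitted vertex $P_i$ has the least index. A free face belongs to only one tetrahedron, so these elementary collapses do not interfere with each other. Thus $X_{j+1}$ is a deformation retract of $X_j$, and it has the required invariance.

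Let $n$ be the number of chains of four parabolic subgroups containing a given maximal torus. We show that $X_n$ has no tetrahedra.

Fix $x\in M$. For each tetrahedron $t$, with points $v_1,\dots,v_4$, choose an apartment $A_t$ containing $x$ and $t^\circ$. By the assumption on dimensions,
$$x=c_1v_1+\cdots+c_4v_4\quad\text{in }A_t .$$
We need two facts about these coefficients.

(i) *Some $c_i$ is positive.* Otherwise $x$ would be zero or would have an opposite in $M$, and then $0\in M$.

(ii) *Suppose that $c_i>0$, and let $s$ be the face of $t$ omitting $v_i$. If $t'\ne t$ is another tetrahedron containing $s$, then the coefficient $c'$ of $x$ at the vertex of $t'$ outside $s$ is negative.* To see this, take $w\in s^\circ$ and a small $\varepsilon>0$. Computing in $A_t$, we find $w+\varepsilon x\in t^\circ$. Computing in $A_{t'}$, the same point would lie in $t'^\circ$ if $c'>0$, and in $s^\circ$ if $c'=0$. Lemma 5(b) excludes both.

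Now suppose that $t_0$ is a tetrahedron of $X_n$. For $0\le j\le n$ we construct a tetrahedron $t_j$ of $X_{n-j}$ and a non-empty open subset $O_j$ of $t_j^\circ$ with two properties:

- consecutive tetrahedra are distinct;
- for $z\in O_j$, the ray $z+\mathbb R_{\ge0}\,x$ meets $t_j^\circ,t_{j-1}^\circ,\dots,t_0^\circ$ in this order.

Put $O_0=t_0^\circ$. Suppose that $t_j$ and $O_j$ are given, with $j<n$. Let $z=\sum z_iv_i\in O_j$. By (i), the backward ray $z-\mathbb R_{\ge0}\,x$ in $A_{t_j}$ leaves $t_j^\circ$. It does so at the parameter $\min\{z_i/c_i:c_i>0\}$.

After shrinking $O_j$, this minimum is attained at a single index $i$, the same for all $z\in O_j$. Let $s$ be the face omitting $v_i$. The exit points are the image of $O_j$ under a linear projection onto the span of $s^\circ$. So they form a non-empty open subset $W$ of $s^\circ$.

Since $t_j$ survives in $X_{n-j}$, the face $s$ is not free in $X_{n-j-1}$. Choose a tetrahedron $t_{j+1}\ne t_j$ of $X_{n-j-1}$ containing $s$. Let $O_{j+1}$ be the set of points of $t_{j+1}^\circ$ of the form $w-\varepsilon x$, computed in $A_{t_{j+1}}$, with $w\in W$ and $\varepsilon>0$. By (ii), this set is open and not empty.

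The identity $(z+ax)+bx=z+(a+b)x$ holds for $a,b\ge0$, because it involves only two points. Hence the forward ray from a point of $O_{j+1}$ passes through $W$, then through a point of $O_j$, and then follows the forward ray of that point. This completes the construction.

The forward ray from a point of $O_n$ lies in a single apartment $A_T$. This apartment meets every $t_j^\circ$, so $T$ is contained in all the groups of all the chains $t_j$. Each $t_j^\circ$ is convex, so it meets the ray in an interval. By Lemma 5(b), the ray cannot return to one of these cones after entering another. Thus $t_0,\dots,t_n$ are distinct, which contradicts the definition of $n$. Q.E.D.

We can now prove the main result. We use the following theorem, conjectured by Casacuberta and Dicks.

> *Let $H$ be a finite group and $X$ a contractible $H$-complex of dimension at most two. Then $H$ has a fixed point in $X$* [12, Theorem 1.2].

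For finite complexes this is due to Sadofschi Costa and Piterman. We need it for infinite complexes. That case is deduced in the preprint [12] from the recent proof of Whitehead's asphericity conjecture by Bartholdi, Ionin, Kuzminskiy and Mikhailov.

**Theorem 7.** Let $C$ be a convex cone whose unit sphere has dimension at most three; that is, every $C\cap A$ spans a space of dimension at most four. Let $\Gamma$ be any group of symmetries of $C$. Then exactly one of the following holds:

(a) every point of $C$ has an opposite in $C$;

(b) $\Gamma$ fixes a point of $C$ which has no opposite in $C$.

*Proof.* The two statements exclude each other. Suppose that (a) fails, so that $N\ne\emptyset$. By Lemma 3, some normal subgroup $\Gamma_1$ of finite index in $\Gamma$ fixes a point of $N$.

Let $M$ be the set of all points of $N$ fixed by $\Gamma_1$. By Lemma 1, it satisfies the assumptions of this section. The finite group $H=\Gamma/\Gamma_1$ acts on $M$ and on $X(M)$. An element which preserves a chain fixes each of its members, so $X(M)$ is an $H$-complex.

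By Lemmas 4 and 6, $X(M)$ has a contractible invariant subcomplex of dimension at most two. By the theorem just quoted, $H$ fixes a point of it. Hence $H$ fixes a chain, and therefore a parabolic subgroup $P\in\mathcal P$.

The $H$-orbit of $v_P$ lies in $M\cap\sigma_P$. Addition is associative there, so the sum of this orbit is well defined. This sum lies in $M$ and is fixed by $\Gamma$. Q.E.D.

## §5.

We finish with the consequence for rationality, which parallels the last theorem of the first version of [5]. Let $k_0$ be a perfect field with algebraic closure $k$. Assume that $G$ and the length function are defined over $k_0$.

**Theorem 8.** Let $C$ be a rational convex cone, invariant under the Galois group of $k/k_0$, in which some point has no opposite. Then

(a) $\Lambda_C$ is invariant under the Galois group;

(b) if the unit sphere of $C$ has dimension at most three, then some one-parameter subgroup defined over $k_0$ represents a point of $C$ with no opposite in $C$.

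In particular, a cone as in (b) cannot exist if $G$ is anisotropic over $k_0$.

*Proof.* The Galois group acts by symmetries of $C$, so (a) follows from Theorem 2.

For (b), let $x\in N$ be a fixed point given by Theorem 7. The group $P(x)$ is Galois invariant, so it is defined over $k_0$. It therefore has a maximal torus $T$ defined over $k_0$ [4, 18.2].

The apartment $A_T$ is Galois invariant and contains $x$. By $(*)$, it contains a lattice point $\lambda\in N$. This point has finitely many Galois conjugates in $Y(T)$. Their sum is defined over $k_0$, and it lies in $N$ by Lemma 1. Q.E.D.
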